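\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\sA}{\mathcal{A}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Trd}{\operatorname{Trd}}
\newcommand{\Nrd}{\operatorname{Nrd}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Rep}{\operatorname{Rep}}
\renewcommand{\Vec}{\operatorname{Vec}}

\swapnumbers
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{rk}[lemma]{Remark}
\newtheorem{defn}[lemma]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{The multiplicities of a motive, by interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

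\begin{abstract}
Kahn proved that the objects of a semi-simple rigid tensor category of
homological origin, for instance pure motives modulo numerical equivalence,
are Schur-finite and have integral multiplicities. We give a short,
self-contained proof. Integrality comes from one interpolation polynomial, and
Schur-finiteness from a count of dimensions. We also recover the rationality
and the functional equation of the zeta function of an endomorphism, and note
that rationality for all endomorphisms is equivalent to integrality.
\end{abstract}
\maketitle

\tableofcontents

\section*{Introduction}

This note simplifies the proof of the main theorem of Kahn's paper \cite{kahn},
later published as part of \cite{kahn2}. In a semi-simple rigid tensor
category, an endomorphism has both a categorical trace and a reduced trace. The
two differ by central scalars, which Kahn calls \emph{multiplicities}. His
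theorem \cite[Th.~4.6]{kahn} makes two assertions about a category of
homological origin:
\begin{itemize}
\item the multiplicities of every object are integers, also after extending
scalars to an algebraic closure;
\item every object is Schur-finite.
\end{itemize}

Kahn deduces the first assertion from the second. This requires knowing that a
Schur-finite object has an integral Euler characteristic, for which he cites
either Deligne's theorem on super fibre functors \cite{deligne} or a result of
Del Padrone. The latter route is the simplest one I know in the literature. It
is written out in \cite[Props.~1.6.1 and 2.3]{delp}, and rests on the formula
\[\chi(\bS_\lambda X)=\frac{\dim V_\lambda}{|\lambda|!}
\prod_{(i,j)\in\lambda}(\chi(X)+j-i)\]
from the character theory of symmetric groups. For the second assertion, Kahn
cites the Schur-finiteness of super vector spaces from \cite{deligne}.

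The proof of integrality given here uses no symmetric groups and no tensor
powers. A multiplicity is the trace of an idempotent $e$ modulo numerical
equivalence. Take any lift $f$ of $e$. A suitable polynomial in $f$ is again a
lift of $e$, and has only the eigenvalues $0$ and $1$ on cohomology. So the
trace of $e$ is an integer. Schur-finiteness is proved separately, from the
inequality $n!>d^{2n}$ for large $n$.

The complete proof consists of Lemma \ref{l1} and Theorem \ref{main}. Earlier
arguments related to it are credited in Remark \ref{credit}. In Section
\ref{s3} we derive the consequences for zeta functions
\cite[Th.~3.2]{kahn}, with a converse. Section \ref{s4} gives short proofs of
two known facts which surround the theorem in \cite{kahn}: semi-simplicity is
automatic, and Schur-finiteness implies integrality even in the absence of a
realisation. The introduction of \cite{kahn} also asserts that integrality is
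stable under tensor products and tensor functors. These two assertions are
false in general; see \cite{delp} and Section \ref{s5}.

\subsection*{Terminology and notation}
We keep the terminology of \cite{kahn}. The field $K$ has characteristic $0$. A
\emph{rigid $K$-category} is an additive, $K$-linear, rigid symmetric tensor
category $\sA$ with $\End(\1)=K$. Tensor functors are $K$-linear and symmetric,
so they preserve the categorical trace $\tr$. We put $\chi(M)=\tr(1_M)$. The
morphisms $f:M\to N$ such that $\tr(gf)=0$ for all $g:N\to M$ form a tensor
ideal $\sN$. For an extension $E/K$, the category $\sA_E$ is obtained by
tensoring the spaces of morphisms with $E$. The ordinary trace of a linear map
is written $\Tr$.

For a partition $\lambda$ of $n$, let $c_\lambda\in\Z[\fS_n]$ be the Young
symmetriser. Its coefficient at the identity is $1$. It is a nonzero rational
multiple of an idempotent, whose image on $M^{\otimes n}$ is by definition
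$\bS_\lambda(M)$. Thus $M$ is \emph{Schur-finite} when some $c_\lambda$ acts as
$0$ on $M^{\otimes n}$. Over a field $F$ of characteristic $0$, the left ideals
$F[\fS_n]c_\lambda$ are simple and represent all the simple modules
\cite[Th.~4.3]{fh}. A two-sided ideal of the semi-simple algebra $F[\fS_n]$ is
a sum of isotypic components, so:
\begin{equation}\tag{Y}\label{Y}
\text{every nonzero two-sided ideal of $F[\fS_n]$ contains some $c_\lambda$.}
\end{equation}
This fact is used only in statements which mention Schur functors. Apart from
it, we use linear algebra and the basic structure theory of finite-dimensional
algebras.

\section{Multiplicities as traces of idempotents}\label{s1}

Let $M$ be an object of a semi-simple rigid $K$-category $\sA$. All we use of
semi-simplicity is that $A=\End(M)$ is a finite-dimensional semi-simple
$K$-algebra. Write $A=\prod_i A_i$, where $A_i$ is simple with centre $Z_i$,
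and let
\[\Trd=\sum_i\Tr_{Z_i/K}\circ\Trd_{A_i/Z_i}\]
be its reduced trace. The pairing $\Trd(fg)$ is nondegenerate, so exactly one
$\mu\in A$ satisfies $\tr(f)=\Trd(\mu f)$ for all $f\in A$. The identity
$\tr(fg)=\tr(gf)$ reads $\Trd((\mu f-f\mu)g)=0$. Hence $\mu$ is central:
$\mu=(\mu_i)\in\prod_i Z_i$.

\begin{defn}[{\cite[\S\S 1--2]{kahn}}]
The $\mu_i$ are the \emph{multiplicities} of $M$. One calls $M$ \emph{of
integral type} when they all lie in $\Z$, and \emph{geometrically of integral
type} when its image in $\sA_{\bar K}$ is of integral type.
\end{defn}

Fix any algebraically closed field $\Omega\supseteq K$. Then
\[A_\Omega:=A\otimes_K\Omega\simeq\prod_j\Mat_{n_j}(\Omega),\]
where $j$ runs through the pairs $(i,\alpha)$ with $\alpha:Z_i\to\Omega$ a
$K$-embedding. The reduced trace becomes the sum of the matrix traces, and the
$j$-th component of $\mu$ is the scalar $m_j=\alpha(\mu_i)$. The
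$\Omega$-linear extension of $\tr$ is therefore
\begin{equation}\label{eq1}
\tr(f)=\sum_j m_j\Tr(f_j),\qquad f=(f_j)\in A_\Omega.
\end{equation}

\begin{lemma}\label{l1}
The following conditions are equivalent:
\begin{itemize}
\item[(i)] $M$ is of integral type;
\item[(ii)] $M$ is geometrically of integral type;
\item[(iii)] $\tr(e)\in\Z$ for every idempotent $e\in A_\Omega$.
\end{itemize}
\end{lemma}

\begin{proof}
Each $\alpha$ is injective and fixes $\Z$, so (i) means that all the $m_j$ are
integers. By \eqref{eq1}, the trace of an idempotent is an integral combination
of the $m_j$, and $m_j$ itself is the trace of a rank one idempotent of the
$j$-th factor. Hence (i) $\iff$ (iii). Now embed $\bar K$ in $\Omega$.
Replacing $K$ by $\bar K$ changes neither $A_\Omega$ nor its trace, so (ii)
$\iff$ (iii).
\end{proof}

\section{Integral multiplicities in categories of homological origin}\label{s2}

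\begin{defn}[{\cite[Def.~4.1]{kahn}}]
A \emph{realisation} of a rigid $K$-category $\sA$ is a tensor functor
$H:\sA\to\Vec_L^\pm$ to the finite-dimensional super vector spaces over some
extension $L$ of $K$. It need not be faithful. A semi-simple rigid $K$-category
is \emph{of homological origin} when, up to tensor equivalence, it has the form
$\bar\sA=\sA/\sN$ for some $\sA$ admitting a realisation.
\end{defn}

We write $\bar M$ and $\bar f$ for images in $\bar\sA$. Both $H$ and the
projection $\sA\to\bar\sA$ preserve traces, so for $f\in\End(M)$ we have
\begin{equation}\label{eq2}
\tr(\bar f)=\tr(f)=\Tr(f\mid H^+(M))-\Tr(f\mid H^-(M)).
\end{equation}

\begin{thm}\label{main}
Let $\bar\sA$ be of homological origin, and let $\bar M\in\bar\sA$. Then:\\
a) $\bar M$ is of integral type, and geometrically of integral type.\\
b) $\bar M$ is Schur-finite.
\end{thm}

\begin{proof}
a) Let $\Omega$ be an algebraic closure of $L$. The algebra
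$\End(M)\otimes_K\Omega$ surjects onto $\End(\bar M)\otimes_K\Omega$ and acts
on $V^\pm=H^\pm(M)\otimes_L\Omega$. Formula \eqref{eq2} extends to it by
linearity.

Let $e\in\End(\bar M)\otimes_K\Omega$ be an idempotent, and let
$f\in\End(M)\otimes_K\Omega$ be any preimage of $e$. Choose $P\in\Omega[T]$
with $P(1)=1$ which vanishes at $0$ and at every eigenvalue $\ne1$ of $f$ on
$V^+\oplus V^-$. The image of $P(f)$ is
\[P(e)=P(0)(1-e)+P(1)e=e,\]
and every eigenvalue of $P(f)$ on $V^\pm$ is $0$ or $1$. Therefore
\[\tr(e)=\Tr(P(f)\mid V^+)-\Tr(P(f)\mid V^-)\in\Z,\]
and Lemma \ref{l1} applies.

b) Let $d=\dim H^+(M)+\dim H^-(M)$, and choose $n$ with $n!>d^{2n}$. The
homomorphism $L[\fS_n]\to\End_L(H(M)^{\otimes n})$ has a nonzero kernel for
reasons of dimension. By \eqref{Y}, this kernel contains some $c_\lambda$.
Having integer coefficients, $c_\lambda$ defines an endomorphism $c$ of
$M^{\otimes n}$, and $H(c)=0$. By \eqref{eq2}, $\tr(gc)=0$ for all
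$g\in\End(M^{\otimes n})$. So $c\in\sN$, which means that
$\bS_\lambda(\bar M)=0$.
\end{proof}

\begin{rk}\label{credit}
The closest antecedent of the proof of a) is an argument of Kahn which survives
as a comment in the \TeX\ source of \cite{kahn}. It also reads a multiplicity
as a super dimension. To get there, it reduces to an algebraically closed field
$K=L$, a faithful $H$ and a pseudo-abelian category, and then lifts a simple
object to $\sA$. This takes three lemmas \cite[4.2, 4.4, 4.5]{kahn}, which rest
on results of Andr\'e and Kahn \cite{ak} about the radical and about $\sN$
under extension of scalars. We avoid these steps because $P(f)$ is not required
to be idempotent.

Isolating eigenvalues on cohomology by a polynomial in a correspondence is a
familiar device, used for Frobenius by Katz and Messing \cite{km}. The count in
b) is also known. It is a variant of Deligne's growth criterion
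\cite[Prop.~0.5]{deligne}, and appears in essentially this form in
\cite[\S1]{ep}.
\end{rk}

\section{Application: zeta functions}\label{s3}

We return to the notation of Section \ref{s1}. For $f\in A$, put
\[Z(f,t)=\exp\Big(\sum_{n\ge1}\tr(f^n)\frac{t^n}{n}\Big)\in K[[t]].\]
Let $\Nrd_i$ denote the projection to $A_i$ followed by
$N_{Z_i/K}\circ\Nrd_{A_i/Z_i}$. Parts a) and b) below are
\cite[Th.~3.2]{kahn}, and their proof is Kahn's computation written over
$\Omega$. By Theorem \ref{main}, they apply to all objects of a category of
homological origin.

\begin{thm}
a) If $M$ is of integral type, then for all $f\in A$,
\[Z(f,t)=\prod_i\Nrd_i(1-ft)^{-\mu_i}\in K(t).\]
b) If in addition $f$ is invertible, then
\[Z(f^{-1},t^{-1})=(-t)^{\chi(M)}\Big(\prod_i\Nrd_i(f)^{\mu_i}\Big)Z(f,t).\]
c) Conversely, if $Z(f,t)\in K(t)$ for all $f\in A$, then $M$ is of integral
type.
\end{thm}

\begin{proof}
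a) Triangularising the $f_j$ in \eqref{eq1} gives
$Z(f,t)=\prod_j\det(1-f_jt)^{-m_j}$. For fixed $i$, the indices $j=(i,\alpha)$
all have $m_j=\mu_i$, and the product of the corresponding determinants is
$\Nrd_i(1-ft)\in K[t]$.

b) Raise the identity
\[\det(1-f_j^{-1}t^{-1})=(-t)^{-n_j}\det(f_j)^{-1}\det(1-f_jt)\]
to the power $-m_j$, multiply over $j$, and use $\sum_j m_jn_j=\chi(M)$.

c) The $f\in A_\Omega$ for which $\prod_j\det(T-f_j)$ has simple nonzero roots
form a nonempty Zariski open set. As $K$ is infinite, it contains some
$f\in A$. By \eqref{eq1},
\[\frac{Z'(f,t)}{Z(f,t)}=\sum_j\sum_{a}\frac{m_ja}{1-at},\]
where $a$ runs through the eigenvalues of $f_j$. The residue at $t=1/a$ is
$-m_j$. It is an integer, being a residue of the logarithmic derivative of a
rational function.
\end{proof}

\section{Complements}\label{s4}

Neither result of this section was used above. Semi-simplicity is part of the
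definition of homological origin, but it is automatic, by a theorem of Jannsen
\cite{jannsen} in the abstract form of \cite[Erratum, Th.~1]{ak}. We include
the trace argument, phrased with an interpolation polynomial, so that the
application to numerical motives needs only a Weil cohomology.

\begin{prop}
If $\sA$ has a realisation $H$, then $\End(\bar M)$ is a finite-dimensional
semi-simple $K$-algebra for every $M\in\sA$.
\end{prop}

\begin{proof}
Choose $g_1,\dots,g_r\in\End(M)$ such that the $H(g_k)$ span the same
$L$-vector space as $H(\End(M))$. By \eqref{eq2}, the map
$f\mapsto(\tr(g_kf))_k\in K^r$ has kernel $\sN(M,M)$. So $\End(\bar M)$ is
finite-dimensional.

Suppose that $\bar f^N=0$, with $N\ge1$. With the notation of the proof of
Theorem \ref{main} a), choose $P\in T^N\Omega[T]$ such that $P(a)=a$ for all
eigenvalues $a$ of $f$ on $V^\pm$. Then \eqref{eq2} gives
$\tr(\bar f)=\tr(P(\bar f))=0$. If now $x$ lies in the radical of
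$\End(\bar M)$, every $yx$ is nilpotent and so has trace $0$. Hence $x=0$, by
the definition of $\sN$.
\end{proof}

The next statement is the step of Kahn's proof which we bypassed
\cite[Prop.~2.2 e)]{kahn}, \cite{delp}. It too can be proved without a
character formula.

\begin{prop}
a) If $X$ is a Schur-finite object of a rigid $K$-category, then
$\chi(X)\in\Z$.\\
b) A Schur-finite object $M$ of a semi-simple rigid $K$-category $\sA$ is
geometrically of integral type.
\end{prop}

\begin{proof}
a) Let $n$ be minimal such that $K[\fS_n]\to\End(X^{\otimes n})$ is not
injective. Then $n\ge1$, and by \eqref{Y} the kernel contains some $c_\lambda$.
Let
\[\partial:\End(X^{\otimes n})\to\End(X^{\otimes(n-1)})\]
be the partial trace on the last factor. For $\sigma\in\fS_{n-1}$ we have
$\partial\sigma=\chi(X)\sigma$. Any other $\sigma\in\fS_n$ can be written
$usv$, with $u,v\in\fS_{n-1}$ and $s=(n-1\ \,n)$. The duality identities give
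$\partial s=1$, so $\partial\sigma=uv$. Thus $0=\partial c_\lambda$ is the
action of an element $\chi(X)a+b$, where $a,b\in\Z[\fS_{n-1}]$ and $a$ has
coefficient $1$ at the identity. By minimality of $n$, $\chi(X)a+b=0$ in
$K[\fS_{n-1}]$. Its coefficient at the identity shows that $\chi(X)\in\Z$.

b) An idempotent $e\in\End(M)\otimes_K\Omega$ defines a direct summand $X$ of
$M$ in the pseudo-abelian envelope of $\sA_\Omega$. This summand is
Schur-finite, so $\tr(e)=\chi(X)\in\Z$ by a). Apply Lemma \ref{l1}.
\end{proof}

\begin{rk}
Taking partial traces of symmetrisers is a standard technique: see
\cite{holmes} for its use in proving the dimension formula, and \cite{dm} for
the classification of ideals stable under contraction. Choosing $n$ minimal
spares us from computing $\partial c_\lambda$.
\end{rk}

\section{Examples}\label{s5}

The first example shows that the idempotent $e$ in the proof of Theorem
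\ref{main} may have no idempotent lift. Let $L=K(x)$, with $x$ an
indeterminate. Let $f$ be the diagonal endomorphism of $M=L^{3|1}$ with entries
$1,0,x$ on the even part and $x$ on the odd part. Let $\sA$ be the additive
$K$-linear tensor category generated inside $\Vec_L^\pm$ by $M$, $M^*$, $f$,
the symmetries and the duality maps. Its morphisms are $K$-linear combinations
of string diagrams whose strands carry powers of $f$, and a closed loop has
value $1$ or $2$. So $\End(\1)=K$, and $\End(M)=K[f]$ is a polynomial ring.
Since $\tr(Q(f))=Q(0)+Q(1)$, we have $\End(\bar M)=K\times K$. The idempotent
$\bar f$ lifts to no idempotent of the integral domain
$\End(M)\otimes_K\Omega$. In the proof one may take $P=T(T-x)/(1-x)$.

The second example concerns the stability assertions of
\cite[Cor.~2.6]{kahn}. Del Padrone \cite[\S7]{delp} showed, using $\Rep(S_t)$,
that integral type is not stable under tensor products. Here is a variant which
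also covers tensor functors. Let $\Rep(GL_t)$ be the free pseudo-abelian rigid
$\C$-category on an object $X_t$ with $\chi(X_t)=t$. It is semi-simple for
$t\notin\Z$, and $\End(X_t\otimes X_t^*)$ has dimension $2$
\cite[\S10]{deligne2}. Take $t=\sqrt2$ and $M=X_t\otimes X_t^*$. The two simple
summands of $M$ have Euler characteristics $1$ and $t^2-1=1$, so $M$ is of
integral type. However, $M\otimes M$ has the summand
$S^2X_t\otimes S^2X_t^*$, of Euler characteristic $\frac32+\sqrt2$. Moreover,
the tensor functor $\Rep(GL_t)\to\Rep(GL_{t-1})$ given by
$X_t\mapsto X_{t-1}\oplus\1$ sends $M$ to an object with the summand $X_{t-1}$,
of Euler characteristic $\sqrt2-1$. By Lemma \ref{l1}, neither $M\otimes M$ nor
the image of $M$ is of integral type.

\end{document}
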